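\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ch}{\C[\![\hbar]\!]}
\newcommand{\sha}{\mathcal{A}}
\newcommand{\shc}{\mathcal{C}}
\newcommand{\she}{\mathcal{E}}
\newcommand{\shf}{\mathcal{F}}
\newcommand{\shg}{\mathcal{G}}
\newcommand{\shh}{\mathcal{H}}
\newcommand{\shk}{\mathcal{K}}
\newcommand{\shn}{\mathcal{N}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\shp}{\mathcal{P}}
\newcommand{\shr}{\mathcal{R}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}_{\mathrm{coh}}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\rhom}{R\mathcal{H}om}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
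\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remarks}[theorem]{Remarks}

\title{A geometric Langlands correspondence\\ on complex symplectic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a linear system of integral curves on a symplectic surface $S$, for
instance a K3 surface. We prove that modules over the quantized relative
compactified Jacobian are derived equivalent to coherent sheaves on a moduli
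stack of holonomic modules over the quantization of $S$. The equivalence turns
Hecke operators into the tensor product with the universal module. We deduce
the existence of Hecke eigenmodules and a multiplicity one theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Polesello and Schapira \cite{PS}, after Kashiwara \cite{K} and in parallel
with Kontsevich \cite{Ko}, attached a canonical stack of
quantization-deformation modules to any complex symplectic manifold. On a
cotangent bundle these are microlocal $\mathcal{D}$-modules with a parameter
$\hbar$. Their construction gives a meaning to the following question: which
theorems on $\mathcal{D}$-modules remain true when there is no cotangent
bundle? We treat here the geometric Langlands correspondence.

For the group $GL_r$ and a curve $\Sigma$, this correspondence compares
$\mathcal{D}$-modules on the stack of vector bundles with coherent sheaves on
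the stack of flat bundles (see \cite{GR} and its sequels). Both sides can be
described in terms of the surface $T^*\Sigma$. A flat bundle is a holonomic
module over the quantization of this surface. The cotangent space of the stack
of bundles parametrizes sheaves on $T^*\Sigma$ supported by compact curves. If
$T^*\Sigma$ is replaced with a K3 surface, then the curve, the bundles and the
differential operators disappear. But the surface and its moduli spaces of
sheaves are still symplectic, and \cite{PS} quantizes all of them.

Let then $S$ be a symplectic surface, and let $B$ be the set of compact
integral curves in a linear system on $S$ (Definition~\ref{def:family}). The
torsion free sheaves of rank one and degree $d$ on these curves form a
symplectic manifold $M_d$. Denote by $\sha_S$ and $\sha_d$ the canonical
quantizations of $S$ and $M_d$, with explicit twists of order two. We show
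that the $\sha_S$-modules which quantize a sheaf of $M_0$ have a smooth formal
moduli space $\Loc$, with a twisted universal module $\shg$. Our main result
(Theorem~\ref{th:main}) is a family of equivalences
\[
\Db(\Loc)_{-d}\isoto\Db(\sha_d),\qquad d\in\Z,
\]
where the subscript is the weight on the moduli stack. Their kernels satisfy
\begin{equation}\label{eq:intro}
\shh_d\circ\shp_{d+1}\simeq\shg\boxtimes_{\Loc}\shp_d .
\end{equation}
Here $\shh_d$ quantizes the Hecke correspondence, that is, the modification of
a sheaf at a variable point of $S$. Consequently each point $\sigma$ of $\Loc$
is the eigenvalue of a simple holonomic Hecke eigenmodule, and every
eigenmodule with this eigenvalue is a multiple of it. The curves may have
arbitrary singularities. If $S$ is a K3 surface whose Picard group is
generated by the class of the curves, then $B$ is the whole linear system, the
$M_d$ are compact hyperk\"ahler manifolds, and the correspondence involves no
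choice.

The proof has a commutative part and a deformation-theoretic part. The first
establishes \eqref{eq:intro} at $\hbar=0$, where the kernel is Arinkin's
Poincar\'e sheaf \cite{Ar}. The second produces one formal deformation of $M_0$
from the modules on $S$, and another one from the modules on each $M_d$. The
problem is to identify them, although no explicit model is available for any
of them. We use the Hecke operators for this purpose. A quantization of an
external product of two suitable sheaves is again an external product, so that
every quantized Poincar\'e sheaf has a Hecke ``eigenvalue''. The symmetry of
two successive modifications then lets us make the eigenvalue independent of
$d$.

The closest earlier result is that of Arinkin, Block and Pantev \cite{ABP}. A
Fourier--Mukai equivalence given by a sheaf carries a quantization of one side
to some quantization of the other side, which is not identified in general.
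Complex tori are treated in \cite{BBP}, and the idea that a quantized
integrable system with smooth fibers is dual to a space of local systems goes
back to \cite{Ar0}. At $\hbar=0$, Hecke operators for Higgs bundles are studied
in \cite{DP} and \cite{T1}, and Toda \cite{T2} has formulated a Langlands
conjecture for coherent sheaves on surfaces, K3 surfaces included. Langlands
dualities for difference equations are conjectured in \cite{EP} and \cite{Ra}.
Maulik, Shen and Yin \cite{MSY2} quantize the convolution kernel of a
compactified Jacobian in order to study cup products. Like them, we quantize a
Lagrangian variety on its smooth part and then extend. We are not aware of an
earlier quantized correspondence with Hecke operators on a K3 surface.

Two restrictions should be stated. The parameter $\hbar$ is formal: we do not
prove the growth estimates which define the field $\mathbf{k}$ of \cite{PS}.
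Moreover, for reducible or nonreduced curves we only have the conditional
statement of Remark~\ref{rem:final}~(ii).

Section~\ref{sec:modules} collects what we need on quantization, and
Section~\ref{sec:moduli} constructs moduli spaces of quantized sheaves.
Sections~\ref{sec:geometry} and~\ref{sec:poincare} are commutative: they deal
with the Hecke correspondence and its action on the Poincar\'e sheaf. This
correspondence is quantized in Section~\ref{sec:hecke}. The main theorem and
its consequences are in Section~\ref{sec:main}.

\section{Notations}

Manifolds are complex analytic. Algebraic varieties are regarded as analytic
spaces when we quantize them. All direct images are proper on the supports, so
they commute with this passage. We write $K_X$ and $\Theta_X$ for the canonical
and tangent sheaves of $X$, and $\DD=\rhom(\,\cdot\,,\sho_X)$. If $X$ is
symplectic, $X^a$ is $X$ with the opposite form.

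For sheaves $F$ on $X\times Y$ and $F'$ on $X'\times Y$, we denote by $F_y$ the
restriction to $X\times\{y\}$, and by $F\boxtimes_YF'$ the derived tensor
product of the inverse images on $X\times X'\times Y$. Convolution of kernels
is denoted by $\circ$. A kernel is \emph{invertible} if it has a two-sided
inverse for convolution.

An algebraic Cohen--Macaulay sheaf is the direct image of its restriction to
the complement of any closed subset having codimension at least two in its
support. We use this without further comment.

\section{$\sha$-modules}\label{sec:modules}

We use DQ-algebroids in the sense of \cite{KS}. Such an algebroid $\sha$ on $X$
is locally $\sho_X[\![\hbar]\!]$ with a star-product, possibly the commutative
one. Set $\gr=\C\otimes^L_{\Ch}(\,\cdot\,)$. This functor sends $\sha$-modules
to complexes of $\sho_X$-modules, twisted in general by a gerbe. The following
facts are in \cite[Ch.~1--3]{KS}.

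\begin{enumerate}
\item[(Q1)] The functor $\gr$ is conservative on $\Db(\sha)$ and commutes with
the duality $\rhom_\sha(\,\cdot\,,\sha)$. If $\gr\shf$ is concentrated in
degree $0$, then $\shf$ is a module without $\hbar$-torsion.
\item[(Q2)] The convolution of two coherent kernels is coherent, provided the
fiber product of their supports is proper over the target. Convolution is
associative and commutes with $\gr$.
\item[(Q3)] A coherent $\sha\boxtimes\sha^\op$-module $\shk$ such that
$\gr\shk$ is a line bundle on the diagonal is an invertible kernel.
\end{enumerate}

\begin{lemma}\label{le:invertible}
Let $\shk$ be a coherent kernel whose support is proper over both factors. If
$\gr\shk$ is invertible with inverse $\DD(\gr\shk)[m]$ for some $m$, then $\shk$
is invertible.
\end{lemma}

\begin{proof}
Let $\shk^*$ be the dual of $\shk$ shifted by $m$. By (Q1) and (Q2), both
$\shk\circ\shk^*$ and $\shk^*\circ\shk$ satisfy the hypothesis of (Q3). Hence
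$\shk$ has a left inverse and a right inverse.
\end{proof}

\begin{definition}
A \emph{lift} of a coherent sheaf $F$ is a coherent $\sha$-module $\shf$
without $\hbar$-torsion, with an isomorphism $\shf/\hbar\shf\simeq F$. An
\emph{$n$-lift} is a coherent module $\shf_n$, killed by $\hbar^{n+1}$ and flat
over $\C[\hbar]/\hbar^{n+1}$, with an isomorphism $\shf_n/\hbar\shf_n\simeq F$.
\end{definition}

Lifts are the same as compatible systems of $n$-lifts \cite[Ch.~1]{KS}.

\begin{lemma}\label{le:obstruction}
An $n$-lift $\shf_n$ extends to an $(n+1)$-lift if and only if a certain class
$o(\shf_n)\in\Ext^2(F,F)$ vanishes. In that case its extensions, up to
isomorphisms which are the identity on $\shf_n$, form a torsor under
$\Ext^1(F,F)$.
\end{lemma}

\begin{proof}
An extension is an exact sequence $0\to F\to\shf_{n+1}\to\shf_n\to0$ of
$\sha$-modules for which the connecting map
$F\simeq\ker(\hbar|_{\shf_n})\to F$ is the identity. The complex $\gr\shf_n$
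fits in a triangle
\[
F[1]\to\gr\shf_n\to F\xrightarrow{o(\shf_n)}F[2].
\]
Since $\Ext^1_\sha(\shf_n,F)=\Ext^1(\gr\shf_n,F)$, we obtain an exact sequence
\[
0\to\Ext^1(F,F)\to\Ext^1_\sha(\shf_n,F)\to\Hom(F,F)\to\Ext^2(F,F).
\]
The extensions are the preimages of the identity of $F$.
\end{proof}

\begin{lemma}\label{le:extension}
Let $F$ be Cohen--Macaulay of pure dimension at least $3$, and let
$\Xi\subset X$ be finite. If $F|_{X\setminus\Xi}$ has a lift, so does $F$.
\end{lemma}

\begin{proof}
The complex $R\Gamma_\Xi F$ is concentrated in degrees $\geq3$ (see \cite{ST}).
So is $R\Gamma_\Xi\rhom(F,F)\simeq\rhom(F,R\Gamma_\Xi F)$. Restriction to
$X\setminus\Xi$ is therefore bijective on $\Ext^1(F,F)$ and injective on
$\Ext^2(F,F)$. By Lemma~\ref{le:obstruction}, the given lift extends to $X$ one
order at a time.
\end{proof}

\subsection*{Symplectic manifolds}

Let $X$ be symplectic. Consider the algebroid of \cite{PS}, with formal
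operators of order $\leq0$ and $\hbar=\tau^{-1}$. Its gluing cocycle has
principal symbol $1$, so that its modules reduce modulo $\hbar$ to ordinary
$\sho_X$-modules. Let $N$ be a line bundle. Its local square roots glue up to a
$2$-cocycle with values in $\{\pm1\}$. Multiplying the gluing cocycle by this
one gives an algebroid $\sha_X^N$. We regard the reduction of an
$\sha_X^N$-module as an ordinary sheaf by tensoring it with $N^{-1/2}$. With
these conventions,
\[
(\sha_X^N)^\op\simeq\sha_{X^a}^{N^{-1}},\qquad
\sha_X^N\boxtimes\sha_{X'}^{N'}\simeq\sha_{X\times X'}^{N\boxtimes N'}.
\]

Let $\Lambda\subset X$ be a closed Lagrangian submanifold. The theorem of
D'Agnolo and Schapira \cite{DS} quantizes the twisted line bundle
$K_\Lambda^{1/2}$ (see also \cite{BGKP}). It reads as (Q4) below. For (Q5), see
\cite[\S6.2]{KS}.

\begin{enumerate}
\item[(Q4)] If $N|_\Lambda\simeq K_\Lambda$, then $\sho_\Lambda$ has a lift to
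$\sha_X^N$. After tensoring with local systems, so does every flat line bundle
on $\Lambda$.
\item[(Q5)] Two lifts $\shf,\shf'$ of line bundles on $\Lambda$ are locally
isomorphic as modules, and their sheaves of endomorphisms are constant with
stalk $\Ch$. Thus $\shf'\simeq\shf\otimes\ell$ for a local system $\ell$ of
free $\Ch$-modules of rank one on $\Lambda$, unique up to isomorphism.
\end{enumerate}

\section{Construction of moduli spaces}\label{sec:moduli}

Let $X$ be a manifold with a DQ-algebroid $\sha$, and let $Y$ be a manifold. For
$U$ open in $Y$, lifts on $X\times U$ refer to the algebroid
$\sha\boxtimes\sho_U[\![\hbar]\!]$, whose second factor is commutative.

\begin{definition}
A coherent sheaf $F$ on $X\times Y$, flat and with proper support over $Y$, is a
\emph{complete family} if
\begin{enumerate}
\item[(a)] $\Hom(F_y,F_y)=\C$ for all $y$,
\item[(b)] the Kodaira--Spencer map $T_yY\to\Ext^1(F_y,F_y)$ is bijective for
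all $y$,
\item[(c)] for each $i$, the dimension of $\Ext^i(F_y,F_y)$ does not depend on
$y$.
\end{enumerate}
\end{definition}

The relative $\Ext$ sheaves of such a family are locally free on $Y$ and
commute with base change. The first two are $\sho_Y$ and $\Theta_Y$. If $U$ is
Stein, their sections over $U$ are the groups $\Ext^i_{X\times U}(F,F)$.

Let $\Diff(U)$ be the group of automorphisms $\exp(\hbar v)$ of
$\sho_U[\![\hbar]\!]$, where $v\in\Theta_Y(U)[\![\hbar]\!]$. It acts on the
lifts of $F|_{X\times U}$. A \emph{point over $y$} is a homomorphism
$s\colon\sho_U[\![\hbar]\!]_y\to\Ch$ given in local coordinates by a Taylor
substitution $t\mapsto t(y)+\hbar a$, with $a\in\Ch^{\dim Y}$. A lift $\shf$ of
$F$ restricts to a lift $s^*\shf$ of $F_y$.

\begin{proposition}\label{pr:moduli}
Let $F$ be a complete family. Assume that $F_y$ has a lift for all $y$ in a
dense subset of $Y$. Let $U\subset Y$ be open and Stein.
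\begin{enumerate}
\item[\rm(i)] There is a lift $\shf$ of $F|_{X\times U}$, and
$\End(\shf)=\sho_Y(U)[\![\hbar]\!]$.
\item[\rm(ii)] Any lift of $F|_{X\times U}$ is isomorphic to $\varphi^*\shf$
for a unique $\varphi\in\Diff(U)$.
\item[\rm(iii)] For $y\in U$, any lift of $F_y$ is isomorphic to $s^*\shf$ for a
unique point $s$ over $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
The exact sequences $0\to\Hom(F,F)\to\End(\shf_{n+1})\to\End(\shf_n)$ show by
induction that every $n$-lift has endomorphism ring
$\sho_Y(U)[\hbar]/\hbar^{n+1}$. In particular an automorphism of $\shf_n$
extends to any $(n+1)$-lift above it. This has two consequences. Lifts which are
isomorphic to all finite orders are isomorphic. The isomorphism classes of
$(n+1)$-lifts above a given class of $n$-lifts, if there are any, form a torsor
under $\Ext^1(F,F)=\Theta_Y(U)$.

Twisting $\shf_{n+1}$ by the automorphism $1+\hbar^{n+1}v$ amounts to a Baer sum
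with the extension $F\oplus F$ on which a function $f$ acts by
$(a,b)\mapsto(fa+v(f)b,fb)$. Up to sign, this extension is the Kodaira--Spencer
class of $v$. By induction, as soon as an $n$-lift $\shf_n$ exists, (ii) holds
modulo $\hbar^{n+1}$. The same induction on $X\times\{y\}$ proves (iii) modulo
$\hbar^{n+1}$.

It remains to show that $\shf_n$ extends. The class $o(\shf_n)$ is a section of
a vector bundle on $U$. Suppose that $F_y$ has a lift $\shn$. Its truncation
$\shn_n$ is $s^*\shf_n$ for some $s$. Near $y$, write $s$ as the composition of
a translation $\varphi\colon t\mapsto t+\hbar a$ with evaluation at $y$. Since
$\varphi$ is an automorphism of the algebroid equal to the identity modulo
$\hbar$, we have $o(\varphi^*\shf_n)=o(\shf_n)$. The triangle which defines this
class is compatible with restriction to $X\times\{y\}$, because $F$ is flat over
$Y$. Hence
\[
o(\shf_n)(y)=o(\shn_n)=0 .
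\]
These points $y$ are dense, so $o(\shf_n)=0$. All assertions follow by passing
to the limit.
\end{proof}

If $\shf$ and $\shf'$ are modules on $X\times U$ and $X'\times U$, we define
$\shf\boxtimes_U\shf'$ as the derived restriction of $\shf\boxtimes\shf'$ to the
diagonal of $U\times U$. This makes sense because the equations of the diagonal
are central.

\begin{proposition}\label{pr:product}
Let $F$ on $X\times Y$ and $F'$ on $X'\times Y$ satisfy the hypotheses of
Proposition~\ref{pr:moduli}, and let $U$ be Stein. Any lift of $F\boxtimes_UF'$
is isomorphic to $\shf\boxtimes_U\shf'$, for lifts $\shf,\shf'$ of $F,F'$ which
are unique up to isomorphism. Its endomorphism ring is
$\sho_Y(U)[\![\hbar]\!]$. Likewise, any lift of $F_y\boxtimes F'_y$ is the
external product of lifts of $F_y$ and $F'_y$, unique up to isomorphism.
\end{proposition}

\begin{proof}
Set $Q=F\boxtimes_UF'$. The K\"unneth formula gives
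\[
\Hom(Q,Q)=\sho_Y(U),\qquad\Ext^1(Q,Q)=\Ext^1(F,F)\oplus\Ext^1(F',F').
\]
Thus the first paragraph of the preceding proof applies to $Q$, with this group
$\Ext^1$. Taking the product with a fixed $(n+1)$-lift is an exact functor on
modules killed by $\hbar^{n+2}$, so it preserves Baer sums. Therefore, changing
$\shf_{n+1}$ and $\shf'_{n+1}$ by classes $e$ and $e'$ changes their product by
$(e,e')$. Every $n$-lift of $F$ or $F'$ extends, by
Proposition~\ref{pr:moduli} and its proof. By induction, the product is a
bijection from pairs of classes of $n$-lifts to classes of $n$-lifts of $Q$. We
conclude by passing to the limit. The argument at a point $y$ is the same.
\end{proof}

Now suppose that $F$ is twisted by a gerbe on $Y$. Locally on $Y$ it is an
ordinary sheaf, well defined up to isomorphism, and we assume that these sheaves
satisfy the hypotheses of Proposition~\ref{pr:moduli}. Choose local lifts. On
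overlaps they are related by unique automorphisms $\varphi$. These do not depend
on the local identifications of the reductions, since an automorphism of $F$ is
an invertible function and extends to any lift. By uniqueness they satisfy the
cocycle condition. We obtain:
\begin{enumerate}
\item[--] a ringed space $Y_F=(Y,\sho_{Y_F})$, where $\sho_{Y_F}$ is a
commutative DQ-algebra;
\item[--] a gerbe with band $\sho_{Y_F}^\times$, whose objects are the
$\sha\boxtimes\sho_{Y_F}$-modules isomorphic, locally on $Y$, to the chosen
lifts. We call them \emph{universal modules}.
\end{enumerate}
The points of $Y_F$ over $y$ are the isomorphism classes of lifts of $F_y$. Two
lifts of $F_y$ which are isomorphic as modules are isomorphic as lifts, since
$\Hom(F_y,F_y)=\C$.

\section{Symplectic geometry of the Hecke correspondence}\label{sec:geometry}

From now on, $S$ is a smooth quasi-projective surface with an algebraic
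symplectic form $\omega$.

\begin{definition}\label{def:family}
A \emph{spectral family} is a smooth connected open subscheme $B$ of the Hilbert
scheme of $S$, with universal subscheme $\shc\subset S\times B$, such that
\begin{enumerate}
\item[(a)] the fibers $C_b$ are projective integral curves of arithmetic genus
$g\geq1$, and one of them is smooth,
\item[(b)] $\sho_{S\times B}(\shc)\simeq L\boxtimes L'$ for line bundles $L$ on
$S$ and $L'$ on $B$.
\end{enumerate}
\end{definition}

\begin{examples}
(i) On a K3 surface, take the integral members of the linear system of a smooth
curve of genus $g\geq1$.

\noindent
(ii) On $T^*\Sigma$, with $\Sigma$ a projective curve of genus at least $2$, take
the integral spectral curves of degree $r$.

\noindent
(iii) Let $S$ be the complement of an anticanonical divisor in a rational
surface, and let $C\subset S$ be a smooth projective curve of genus $g\geq1$.
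Take the integral members of $|C|$ which lie in $S$.
\end{examples}

Fix a spectral family. By adjunction $L|_{C_b}$ is the dualizing sheaf of $C_b$.
Its space of sections is $T_bB$, so $\dim B=g$. These sections have no common
zero, so $\shc\to S$ is a smooth morphism and $\shc$ is smooth. Let
$\shc^\sm\subset\shc$ be the set of smooth points of the fibers, and let
$\widetilde C_b$ be the normalization of $C_b$. We need the classical bound
\begin{equation}\label{eq:genus}
\dim\{b\in B\,;\ \widetilde C_b\text{ has genus }\gamma\}\leq\gamma .
\end{equation}
It holds because, at a general point of this locus, tangent vectors are sections
of the dualizing sheaf lying in the adjoint ideal, that is, holomorphic forms on
$\widetilde C_b$ (see \cite{DeS}).

Let $M_d\to B$ be the moduli space of torsion free sheaves of rank one and degree
$d$ on the curves $C_b$. It is projective and flat over $B$. Its fibers are
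integral of dimension $g$, and line bundles are dense in each of them \cite{AIK}.
Taking Fitting supports identifies $M_d$ with an open subspace of the moduli space
of simple sheaves with proper support on $S$. The groups $\Ext^i_S(F,F)$,
$i=0,1,2$, have dimensions $1,2g,1$. Hence $M_d$ is smooth of dimension $2g$.

The Yoneda product and the trace define Mukai's nondegenerate $2$-form $\Omega_d$
on $M_d$ (see \cite{Mu} and \cite[Ch.~10]{HL}). We normalize it so that the same
formula, applied to sheaves of length one, gives $\omega$.

Let $H_d$ be the scheme of exact sequences
\[
0\to F'\to F\to\sho_x\to0,\qquad F'\in M_d,\quad F\in M_{d+1},\quad x\in S .
\]
It comes with a proper map
\[
\iota\colon H_d\to Z:=S\times M_d\times M_{d+1}^a .
\]
We write $\sho_{H_d}$ for the direct image on $Z$ of its structure sheaf. The open
subset where $x$ is a smooth point of the curve is the graph
$\Gamma_d\simeq\shc^\sm\times_BM_d$ of the smooth surjective map
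\[
\alpha\colon\shc^\sm\times_BM_d\to M_{d+1},\qquad(x,F')\mapsto F'(x).
\]

A tangent vector to $H_d$ is a class in $\Ext^1(F,F)$ compatible with the
filtration $F'\subset F$. Since the trace is additive on filtered objects,
\begin{equation}\label{eq:additive}
\Omega_{d+1}=\omega+\Omega_d\quad\text{on the Zariski tangent spaces of }H_d .
\end{equation}
The section $e\colon B\to M_0$, $b\mapsto\sho_{C_b}$, is Lagrangian. Indeed,
$\sho_{C_b}$ is resolved by $L^{-1}\to\sho_S$, tangent vectors to $e(B)$ are
represented by maps $L^{-1}\to\sho_S$, and two such maps have zero composition as
endomorphisms of the complex. It follows from \eqref{eq:additive} that $\Omega_g$
pulls back to $\sum\omega(x_i)$ under
$(b,x_1,\dots,x_g)\mapsto\sho_{C_b}(\sum x_i)$. So $\Omega_g$ is closed and the
smooth fibers of $M_g\to B$ are Lagrangian. By \eqref{eq:additive} the same holds
for all $d$.

Set $Z_B=\shc\times_BM_d\times_BM_{d+1}\subset Z$, with fibers $Z_b$. The group
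$J_b=\Pic^0(C_b)$ acts on $Z_b$ through the last factor. The next lemma is the
dimension count of \cite[\S7]{Ar}.

\begin{lemma}\label{le:count}
Let $V\subset Z_B$ be a closed subvariety. Suppose that each $V_b$ lies in a closed
$J_b$-stable subvariety $W_b\subset Z_b$ of dimension at most $m$. Suppose also
that for each $w\in W_b$ the set $\{\xi\in J_b\,;\ \xi w\in V_b\}$ has countable
image in $\Pic^0(\widetilde C_b)$. Then $\dim V\leq m$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the genus of $\widetilde C_b$. The preimage of $V_b$ under the
action $J_b\times W_b\to W_b$ has dimension $g+\dim V_b$. Its fibers over the second
factor have dimension at most $g-\gamma$. So $\dim V_b\leq m-\gamma$, and we apply
\eqref{eq:genus}.
\end{proof}

\begin{proposition}\label{pr:hecke}
\begin{enumerate}
\item[\rm(i)] The map $\iota$ is finite. Outside a finite subset $\Xi\subset Z$ it
is the embedding of a smooth Lagrangian submanifold.
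\item[\rm(ii)] The sheaf $\sho_{H_d}$ is Cohen--Macaulay of pure dimension $2g+1$.
\item[\rm(iii)] The complement of $\Gamma_d$ in $H_d$ has codimension at least two.
\item[\rm(iv)] The canonical bundle of $H_d\setminus\iota^{-1}\Xi$ is the inverse
image of $L\boxtimes L'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The fiber of $\iota$ over $(x,F',F)$ is a subscheme of $\PP\Hom(F',F)$. If
$\dim\Hom(F',F)=1$, it is empty or a reduced point.

Suppose that $\Hom(F',F)$ contains a pencil, and let $C$ be the supporting curve.
Each nonzero member of the pencil is injective, with cokernel of length one. At any
smooth point of $C$ some member vanishes. Choose members $\phi_1,\phi_2$ vanishing
at distinct smooth points $z_1,z_2$. The rational function $u=\phi_1/\phi_2$ acts as
an automorphism of $F$ on $C\setminus\{z_1,z_2\}$. There, both $u$ and $u^{-1}$ are
integral over $\sho_C$. Hence the divisor of $u$ on $\widetilde C$ is $z_1-z_2$. So
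$\widetilde C=\PP^1$, with coordinate $u$. Since $u$ preserves $F$ and $F'$ away from
$z_2$, both sheaves are direct images of line bundles on $\PP^1$. By
\eqref{eq:genus} there are only finitely many such pairs $(F',F)$. For each of them
$\PP\Hom(F',F)=\widetilde C$, and the fiber of $\iota$ is the preimage of $x$ in
$\widetilde C$. It is finite, and it is a reduced point if $x$ is smooth. Thus $\iota$
is finite, and it is a closed embedding outside a finite set $\Xi$.

Locally on $S\times M_{d+1}$ the universal sheaf has a resolution $0\to E_1\to E_0$ by
free sheaves of the same rank $r$. Then $H_d$ is defined by $r$ equations in
$\PP(E_0)$, which is smooth of dimension $2g+r+1$. So $H_d$ has dimension at least
$2g+1$ at each point. Outside $\Xi$ its tangent spaces are isotropic in $TZ$ by
\eqref{eq:additive}, hence of dimension at most $2g+1$. This proves (i). It also shows
that $H_d$ is a local complete intersection of dimension $2g+1$, whence (ii).

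If $x$ is singular, then $F$ and $F'$ are isomorphic on the smooth part of $C$, and
they are not both invertible, since the ideal of $x$ is not. A line bundle on
$\widetilde C$ is determined, up to countably many choices, by its restriction to the
smooth part of $C$. So Lemma~\ref{le:count} applies to
$V=\iota(H_d\setminus\Gamma_d)$, where $W_b$ is the set of triples with $x$ singular
and $F$ or $F'$ not invertible, and $m=2g-1$. This proves (iii).

Finally, $\Gamma_d$ is open in the divisor $\shc\times_BM_d$ of the symplectic manifold
$S\times M_d$. So (iv) holds on $\Gamma_d$ by adjunction, and it extends by (iii).
\end{proof}

\section{The Poincar\'e sheaf}\label{sec:poincare}

We write $Y$ for the copy of $M_0$ which will carry the eigenvalues. The moduli stack
of these sheaves is a gerbe over $Y$. A sheaf on this stack, or on its product with a
variety, has \emph{weight $w$} if a scalar automorphism $u$ acts by $u^w$. We regard it
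as a twisted sheaf. The universal sheaf $G$ on $S\times Y$ has weight $1$.

For $F\in M_d$ and $y\in Y$ over the same curve $C$, with $F$ or $G_y$ invertible,
consider the line
\begin{equation}\label{eq:det}
\det R\Gamma(F\otimes G_y)\otimes\det R\Gamma(\sho_C)\otimes
\det R\Gamma(F)^{-1}\otimes\det R\Gamma(G_y)^{-1}.
\end{equation}
The automorphisms of $F$ act trivially on it, and those of $G_y$ act with weight $d$.

\begin{theorem}[Arinkin \cite{Ar}]\label{th:arinkin}
The line bundle \eqref{eq:det} extends to a Cohen--Macaulay sheaf $P_d$ of weight $d$
on $M_d\times_BY$, flat over both factors and with Cohen--Macaulay fibers. As a kernel
on $M_d\times Y$ it is invertible, with inverse $\DD P_d[2g]$.
\end{theorem}

Arinkin treats the case $d=0$, and his results hold in families. Locally on $B$ for the
\'etale topology, a section of $\shc^\sm$ reduces the general case to this one. The
local sheaves glue since they are Cohen--Macaulay extensions across codimension two. See
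also \cite{MSY1}.

The exact sequence $0\to F'\to F'(x)\to F'(x)|_x\to0$ and \eqref{eq:det} give
\begin{equation}\label{eq:translate}
(\alpha\times\mathrm{id})^*P_{d+1}\simeq G\boxtimes_YP_d
\quad\text{on }\shc^\sm\times_BM_d\times_BY .
\end{equation}
Indeed both sides are Cohen--Macaulay, and they agree where \eqref{eq:det} is defined.
The line \eqref{eq:det} is canonically trivial for $F=\sho_C$, so that
\begin{equation}\label{eq:section}
\sho_{e(B)}\circ P_0\simeq\sho_Y .
\end{equation}

We now extend \eqref{eq:translate} across the singular points of the curves. The method
is that of \cite[\S7]{Ar}, which was applied to convolution kernels in \cite{MSY1}. For
Higgs bundles, compare \cite{DP,T1}.

\begin{proposition}\label{pr:classical}
There is an isomorphism $\sho_{H_d}\circ P_{d+1}\simeq G\boxtimes_YP_d$ on
$S\times M_d\times Y$.
\end{proposition}

\begin{proof}
Set $K=(G\boxtimes_YP_d)\circ\DD P_{d+1}[2g]$, a complex on $Z$. We have to show that
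$K\simeq\sho_{H_d}$. By \eqref{eq:translate} and Theorem~\ref{th:arinkin},
$K\simeq\sho_{\Gamma_d}$ outside the closed set where $x$ is a singular point of the
support of $F'$.

The sheaf $\DD P_{d+1}[g]$ is flat over $Y$ with Cohen--Macaulay fibers
\cite[\S2]{Ar}. So the same is true of
\[
T=G\boxtimes_YP_d\boxtimes_Y\DD P_{d+1}[g].
\]
This is an untwisted sheaf on $Z_B\times_BY$, Cohen--Macaulay of codimension $2g+1$ in
$Z\times Y$. We have $K=R\pi_*T[g]$, where $\pi$ is the projection to $Z$.

\smallskip\noindent
(a) \emph{The support of $K$.} Fix $b$, and rigidify $G$ along a smooth point $z_0$ of
$C=C_b$. Since $T$ is flat over $B$, the set $Z_b\cap\supp K$ is the union of the
supports of the sheaves $R^i=R^i\pi_*T_b$. The restriction $N$ of $T_b$ to
$Z_b\times J_b$ is a line bundle. Let $\mu\colon J_b\times Y_b\to Y_b$ be the action by
tensor product. Then
\[
(\mathrm{id}\times\mu)^*T_b\simeq N\otimes T_b\quad\text{on }Z_b\times J_b\times Y_b .
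\]
This is clear for the factor $G$, and for the other two factors it is the equivariance of
the Poincar\'e sheaf \cite[\S6]{Ar}. Taking direct images along $Y_b$ gives
$R^i\boxtimes\sho_{J_b}\simeq N\otimes(R^i\boxtimes\sho_{J_b})$. If $R^i$ has a fiber of
dimension $r>0$ at $w=(x,F',F)$, then $\sho^{\oplus r}\simeq N_w^{\oplus r}$ on $J_b$.
Taking determinants, $N_w$ is a torsion line bundle.

Pull $N_w$ back by the map $z\mapsto\sho_C(z-z_0)$ from the smooth part of $C$ to $J_b$.
By \eqref{eq:det} the result is $A_x\otimes F'\otimes F^{-1}$, where $A_x$ depends only on
$x$. So this line bundle is torsion whenever $w\in\supp K$. The line bundles on
$\widetilde C$ which are torsion on the smooth part of $C$ form a countable group.
Lemma~\ref{le:count} now gives $\dim\supp K\leq2g+1$. It also shows that the part of
$\supp K$ where $x$ is singular has dimension at most $2g$.

\smallskip\noindent
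(b) \emph{$K$ is Cohen--Macaulay.} The fibers of $\pi$ on $\supp T$ have dimension $g$, so
$K$ lies in degrees $\leq0$. By Grothendieck duality $\DD K\simeq R\pi_*\DD T[g]$, and
$\DD T$ is a sheaf in degree $2g+1$. So $\DD K$ lies in degrees $\leq2g+1$. By (a), the
support of $K$ has codimension at least $2g+1$ in $Z$. Since $K$ lies in degrees $\leq0$,
this forces $\DD K$ to lie in degrees $\geq2g+1$. Thus $\DD K[2g+1]$ is a sheaf. The same
argument applied to this sheaf shows that $K$ lies in degrees $\geq0$. Hence $K$ is a
Cohen--Macaulay sheaf of pure dimension $2g+1$.

\smallskip
By purity and the last assertion of (a), the support of $K$ is the closure of $\Gamma_d$.
The Cohen--Macaulay sheaves $K$ and $\sho_{H_d}$ agree outside a subset of codimension two
in their support, by Proposition~\ref{pr:hecke}~(iii). They are therefore isomorphic.
\end{proof}

\section{Quantization of the Hecke correspondence}\label{sec:hecke}

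Set $\lambda_d=K_B^{-1}\otimes L'^{\,-d}$, regarded as a line bundle on $M_d$, and
\[
\sha_S=\sha_S^L,\qquad\sha_d=\sha_{M_d}^{\lambda_d}.
\]

\begin{lemma}\label{le:lifts}
The sheaf $\sho_{H_d}$ has a lift $\shh_d$ to
$\sha_S\boxtimes\sha_d\boxtimes\sha_{d+1}^\op$. The sheaf $\sho_{e(B)}$ has a lift $\she$ to
$\sha_0^\op$.
\end{lemma}

\begin{proof}
The first algebroid is $\sha_Z^N$ with $N=L\boxtimes\lambda_d\boxtimes\lambda_{d+1}^{-1}$. On
$H_d$ this line bundle is the inverse image of $L\boxtimes L'$. By
Proposition~\ref{pr:hecke} and (Q4), $\sho_{H_d}$ has a lift outside $\Xi$. Since
$2g+1\geq3$, Lemma~\ref{le:extension} gives a lift on $Z$. The second assertion follows from
(Q4), as $\lambda_0^{-1}=K_B$.
\end{proof}

\begin{lemma}
Locally on $Y$, the sheaves $G$ and $P_d$ satisfy the hypotheses of
Proposition~\ref{pr:moduli}, for $\sha_S$ and $\sha_d$ respectively.
\end{lemma}

\begin{proof}
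We saw in Section~\ref{sec:geometry} that $G$ is a complete family. The equivalence of
Theorem~\ref{th:arinkin} sends $\sho_y$ to $P_{d,y}$. Hence
$\Ext^i(P_{d,y},P_{d,y})\simeq\bigwedge^iT_yY$, and for $i=1$ this isomorphism is the
Kodaira--Spencer map. So $P_d$ is complete.

Suppose that $y$ lies over a smooth curve $C$. Then $G_y$ is a flat line bundle on the
Lagrangian curve $C$, and $L|_C\simeq K_C$. Similarly $P_{d,y}$ is a flat line bundle on the
Lagrangian torus $\Pic^d(C)$, on which $\lambda_d$ and the canonical bundle are trivial. Both
sheaves have lifts by (Q4).
\end{proof}

\begin{definition}
With the notation of Section~\ref{sec:moduli}, we set $\Loc=Y_G$ and $Y_d=Y_{P_d}$. A module
of \emph{weight $w$} on $\Loc$ is a module twisted by the $w$-th power of the gerbe of
universal modules. We denote by $\Db(\Loc)_w$ the corresponding coherent derived category. The
local universal modules form a module $\shg$ of weight $1$ on $S\times\Loc$.
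\end{definition}

Thus $\Loc$ is a smooth formal deformation of $Y$. Its points are the isomorphism classes of
coherent $\sha_S$-modules without $\hbar$-torsion whose reduction belongs to $Y$. We use the
same letter $\sigma$ for such a module and for the point which it defines.

Let $\shp$ be a local universal module on $M_{d+1}\times Y_{d+1}$. By (Q1), (Q2) and
Proposition~\ref{pr:classical}, $\shh_d\circ\shp$ is a lift of $G\boxtimes_YP_d$. By
Proposition~\ref{pr:product} it is the product of a lift of $G$ and a lift of $P_d$, both unique
up to isomorphism. By Proposition~\ref{pr:moduli}~(ii) these two lifts are classified by unique
local isomorphisms of ringed spaces. The latter glue to isomorphisms
\[
a_d\colon Y_{d+1}\isoto\Loc,\qquad b_d\colon Y_{d+1}\isoto Y_d,
\]
equal to the identity modulo $\hbar$. For a point $\shn$ of $Y_{d+1}$ they are characterized by
\begin{equation}\label{eq:ab}
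\shh_d\circ\shn\simeq a_d(\shn)\boxtimes b_d(\shn).
\end{equation}
To obtain eigenmodules, we need $b_d(\shn)$ to have the same eigenvalue as $\shn$.

\begin{proposition}\label{pr:commute}
The lifts $\shh_d$ can be chosen so that $a_d=a_{d-1}\circ b_d$ for all $d\in\Z$.
\end{proposition}

\begin{proof}
Start with arbitrary lifts and fix $d$. Let $B^\circ\subset B$ be the set of smooth curves. Two
isomorphisms $Y_{d+1}\to\Loc$ which are the identity modulo $\hbar$ coincide as soon as they agree
on all points over $B^\circ$. So it is enough to consider such points.

\smallskip\noindent
(a) Consider the kernel $\shk=\shh_{d-1}\circ\shh_d$ on $S\times S\times M_{d-1}\times M_{d+1}^a$,
over $B^\circ$. Since $\Gamma_d\to M_d$ is smooth, $\gr\shk$ is the structure sheaf of the
Lagrangian submanifold
\[
\Lambda=\{(x_1,x_2,F,F(x_1+x_2))\}\simeq(\shc\times_B\shc\times_BM_{d-1})|_{B^\circ}.
\]
The exchange $\rho$ of the two factors $S$ preserves $\Lambda$ and the algebroid. So $\rho^*\shk$ is
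another lift of $\sho_\Lambda$. By (Q5),
\begin{equation}\label{eq:swap}
\rho^*\shk\simeq\shk\otimes\ell
\end{equation}
for a local system $\ell$ on $\Lambda$. The line bundle $(\ell/\hbar\ell)\otimes\sho_\Lambda$ is
trivial, so $\ell/\hbar\ell$ is defined by a closed holomorphic $1$-form. Hence the monodromy of
$\ell$ is $\exp(c)$, where $c\in H^1(\Lambda,\C)[\![\hbar]\!]$ has as constant term the class of
such a form.

For $b\in B^\circ$, let $c_b\in H^1(C_b,\C)[\![\hbar]\!]$ be the restriction of $c$ to a curve on
which $x_2$ and $F$ are constant. It does not depend on $(x_2,F)$ and it is locally constant in
$b$. So it is invariant under monodromy. Its constant term has type $(1,0)$.

\smallskip\noindent
(b) Let $\shn$ be a point of $Y_{d+1}$ over $b\in B^\circ$. Set $\sigma=a_d(\shn)$,
$\sigma'=a_{d-1}b_d(\shn)$ and $\shn''=b_{d-1}b_d(\shn)$. Applying \eqref{eq:ab} twice gives
$\shk\circ\shn\simeq\sigma\boxtimes\sigma'\boxtimes\shn''$. Since $\Lambda$ embeds in
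$S\times S\times M_{d-1}$, tensoring with $\ell$ commutes with convolution over $M_{d+1}$. So
\eqref{eq:swap} yields
\[
\sigma'\boxtimes\sigma\boxtimes\shn''\simeq(\sigma\boxtimes\sigma'\boxtimes\shn'')\otimes\ell .
\]
By (Q5), $\sigma'\simeq\sigma\otimes m$ for a local system $m$ on $C_b$, and then $\ell$ restricts
to $m\boxtimes m^{-1}\boxtimes1$ on $C_b\times C_b\times\Pic^{d-1}(C_b)$. Therefore $m$ has
monodromy $\exp(c_b)$, whatever the point $\shn$ over $b$.

\smallskip\noindent
(c) Let $\overline\shc$ be a smooth projective compactification of the smooth variety $\shc$. By the
theorem of the fixed part \cite[4.1.1]{De}, $H^1(\overline\shc,\C)$ maps onto the invariant part of
$H^1(C_b,\C)$, compatibly with Hodge types. So the classes $c_b$ are the restrictions of a class
$\tilde c\in H^1(\overline\shc,\C)[\![\hbar]\!]$ whose constant term has type $(1,0)$. Let $\tilde m$
be the local system on $\shc$ with monodromy $\exp(\tilde c)$. Its reduction defines the trivial
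holomorphic line bundle.

The support of $\shh_d$ maps to $\shc$, so $\shh_d\otimes\tilde m$ is another lift of $\sho_{H_d}$,
defined over the whole of $B$. In \eqref{eq:ab} this change of lift replaces $a_d(\shn)$ with
$a_d(\shn)\otimes\tilde m|_{C_b}$ and does not affect $b_d(\shn)$. By (b), it achieves
$a_d=a_{d-1}b_d$. One can achieve the same equality by replacing $\shh_{d-1}$ with
$\shh_{d-1}\otimes\tilde m^{-1}$ instead.

Now keep $\shh_0$ fixed. Use the first modification successively for $d=1,2,\dots$, and the second
one for $d=0,-1,\dots$. No step affects the equalities already obtained.
\end{proof}

\section{The Langlands correspondence on symplectic surfaces}\label{sec:main}

\begin{theorem}\label{th:main}
Let $B$ be a spectral family on a symplectic surface $S$. Choose lifts $\shh_d$ as in
Proposition~\ref{pr:commute} and a lift $\she$ as in Lemma~\ref{le:lifts}. There exist modules
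$\shp_d$ of weight $d$ on $M_d\times\Loc$, for $d\in\Z$, which lift the Poincar\'e sheaves $P_d$ and
have the following properties.
\begin{enumerate}
\item[\rm(i)] The kernel $\shp_d$ is invertible. Hence convolution with it is an equivalence
\[
\Phi_d\colon\Db(\Loc)_{-d}\isoto\Db(\sha_d).
\]
\item[\rm(ii)] One has $\shh_d\circ\shp_{d+1}\simeq\shg\boxtimes_\Loc\shp_d$. In particular,
functorially in $E\in\Db(\Loc)_{-d-1}$,
\[
\shh_d\circ\Phi_{d+1}(E)\simeq\shp_d\circ(\shg\otimes^LE)\quad\text{on }S\times M_d .
\]
\item[\rm(iii)] One has $\she\circ\shp_0\simeq\sho_\Loc$.
\end{enumerate}
The lifts $\shp_d$ are determined up to isomorphism by {\rm(ii)} and {\rm(iii)}.
\end{theorem}

\begin{proof}
Identify each $Y_d$ with $\Loc$ by means of $a_{d-1}$. By Proposition~\ref{pr:commute}, the maps $b_d$
become the identity. So, locally on $Y$, any universal modules $\shp$ on $M_{d+1}\times\Loc$ and $\shp'$
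on $M_d\times\Loc$ satisfy
\begin{equation}\label{eq:local}
\shh_d\circ\shp\simeq\shg\boxtimes_\Loc\shp'.
\end{equation}
By Propositions~\ref{pr:moduli} and~\ref{pr:product}, the sheaf of automorphisms of $\shp$, of $\shp'$,
and of either side of \eqref{eq:local} is $\sho_\Loc^\times$.

If $\shp$ is a local universal module on $M_0\times\Loc$, then $\she\circ\shp$ is an invertible
$\sho_\Loc$-module, by \eqref{eq:section}, (Q1) and (Q2). Pairs consisting of $\shp$ and a trivialization
of $\she\circ\shp$ exist locally and are unique up to a unique isomorphism. They glue to a module $\shp_0$
of weight $0$ which satisfies (iii).

Suppose that $\shp_d$ has been constructed. For each local choice of $\shg$, consider the pairs consisting
of $\shp$ and an isomorphism \eqref{eq:local} with $\shp'=\shp_d$. Again they exist locally and are unique
up to a unique isomorphism. An automorphism $u$ of $\shg$ acts by $u^{d+1}$ on the right-hand side. So these
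pairs glue to a module $\shp_{d+1}$ of weight $d+1$. In the same way $\shp_{d+1}$ determines $\shp_d$. This
gives all the $\shp_d$, together with (ii).

Conversely, (ii) forces the identification of $Y_{d+1}$ with $\Loc$ to be $a_d$. So the construction also
proves uniqueness.

The sheaf $\gr\shp_d$ has weight $d$ and is isomorphic to $P_d$ locally on $Y$. It is therefore
$P_d\otimes N_d$ for a line bundle $N_d$ on $Y$. By (iii) and \eqref{eq:section}, $N_0$ is trivial. By (ii)
and Proposition~\ref{pr:classical}, $N_{d+1}\simeq N_d$. So $\shp_d$ lifts $P_d$, and (i) follows from
Theorem~\ref{th:arinkin} and Lemma~\ref{le:invertible}.
\end{proof}

For a point $\sigma$ of $\Loc$, let $I_\sigma$ be its ideal and $\sho_\sigma=\sho_\Loc/I_\sigma$. We may
regard $\sho_\sigma$ as a module of any weight. Set
\[
\Aut^d_\sigma=\sigma^*\shp_d\simeq\Phi_d(\sho_\sigma).
\]

\begin{corollary}\label{co:eigen}
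Let $\sigma$ be a point of $\Loc$ over $y$, supported by the curve $C_b$.
\begin{enumerate}
\item[\rm(i)] $\shh_d\circ\Aut^{d+1}_\sigma\simeq\sigma\boxtimes\Aut^d_\sigma$ for all $d$.
\item[\rm(ii)] Every lift of $P_{d,y}$ is isomorphic to $\Aut^d_{\sigma'}$ for a unique point $\sigma'$ over
$y$.
\item[\rm(iii)] The module $\Aut^d_\sigma[\hbar^{-1}]$ is holonomic and has no nonzero proper coherent
submodule. Its characteristic cycle is the compactified Jacobian of $C_b$, with multiplicity one.
\item[\rm(iv)] $\Ext^i(\Aut^d_\sigma,\Aut^d_\sigma)\simeq\bigwedge^iT_\sigma\Loc$. If $\sigma'\neq\sigma$, all
the groups $\Ext^i(\Aut^d_\sigma,\Aut^d_{\sigma'})$ are $\hbar$-torsion.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (i) is the restriction of Theorem~\ref{th:main}~(ii) to $\sigma$, and (ii) is
Proposition~\ref{pr:moduli}~(iii). The sheaf $P_{d,y}$ has generic rank one on an integral variety of dimension
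$g$. After $\hbar$ is inverted, the support of any coherent module is involutive \cite[\S2.3]{KS}. So any nonzero
subquotient has positive multiplicity along this variety, which gives (iii). For (iv), apply $\Phi_d^{-1}$ and use
the Koszul resolution of $\sho_\sigma$.
\end{proof}

We call two complexes \emph{isogenous} if they become isomorphic once $\hbar$ is inverted in the groups of morphisms.

\begin{corollary}[Multiplicity one]\label{co:one}
Let $\sigma$ be a point of $\Loc$ and let $\shn\in\Db(\sha_{d+1})$. Assume that $\shh_d\circ\shn$ is isogenous to
$\sigma\boxtimes\shn'$ for some $\shn'\in\Db(\sha_d)$. Then each cohomology module of $\shn[\hbar^{-1}]$ is a finite
direct sum of copies of $\Aut^{d+1}_\sigma[\hbar^{-1}]$.
\end{corollary}

\begin{proof}
Write $\shn=\Phi_{d+1}(E)$ and $\shn'=\Phi_d(E')$. By Theorem~\ref{th:main}, the complexes $\shg\otimes^LE$ and
$\sigma\boxtimes E'$ on $S\times\Loc$ are isogenous. The functors $\shg\otimes^L(\,\cdot\,)$ and
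$\sigma\boxtimes(\,\cdot\,)$ are exact and faithful on coherent modules. Indeed, it suffices to check this on modules
killed by $\hbar$ and on modules without $\hbar$-torsion, where it follows from (Q1) and the flatness of $G$ over $Y$.
So $\shg\otimes E^i$ and $\sigma\boxtimes E'^{\,i}$ are isogenous, where $E^i,E'^{\,i}$ are the cohomology sheaves.

Let $q\colon S\times Y\to Y$ be the projection. The complex $\shr=Rq_*\rhom_{\sha_S}(\sigma,\shg)$ is perfect on $\Loc$.
Its derived fiber at $y'\in Y$ is $\mathrm{R}\!\Hom(G_y,G_{y'})$, where $y$ is the point below $\sigma$. For $y'\neq y$
we have $\Hom(G_y,G_{y'})=0$, so near $y'$ the complex $\shr$ is represented by free modules in degrees $\geq1$. Near $y$
it has a minimal model
\[
\sho_\Loc\xrightarrow{\ \partial\ }\sho_\Loc^{\oplus2g}\to\sho_\Loc
\]
in degrees $0,1,2$. The map $\partial$ vanishes along $\sigma$, because $\End(\sigma)\neq0$. Modulo $\hbar$, its
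differential at $y$ is the Kodaira--Spencer isomorphism. Hence the components of $\partial$ generate $I_\sigma$.

Apply the functor $H^0Rq_*\rhom_{\sha_S}(\sigma,\,\cdot\,)$. It sends $\shg\otimes E^i$ to $H^0(\shr\otimes^LE^i)$, which
is killed by $I_\sigma$. It sends $\sigma\boxtimes E'^{\,i}$ to $E'^{\,i}$. So $\hbar^kI_\sigma$ kills $E'^{\,i}$ for some
$k$. After increasing $k$, it kills $\shg\otimes E^i$, and therefore $E^i$. It follows that $E^i$ is isogenous to a finite
direct sum of copies of $\sho_\sigma$. Since $\Phi_{d+1}(\sho_\sigma)$ is concentrated in degree $0$, we get
$H^i(\shn)[\hbar^{-1}]\simeq\Phi_{d+1}(E^i)[\hbar^{-1}]$, as required.
\end{proof}

\begin{corollary}\label{co:K3}
Let $S$ be a K3 surface with $\Pic(S)=\Z L$, where $L$ is ample and $L^2=2g-2$. Then Theorem~\ref{th:main} and its
corollaries hold for the complete linear system $B=|L|$, for which the $M_d$ are compact hyperk\"ahler manifolds of
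dimension $2g$. The modules $\shh_d$, $\she$ and $\shp_d$ are unique up to isomorphism. For $d\equiv g+1$ modulo $2$, the
algebroid $\sha_d$ is the untwisted algebroid of {\rm\cite{PS}}.
\end{corollary}

\begin{proof}
All members of $|L|=\PP^g$ are integral, and the general one is smooth. The manifolds $M_d$ are irreducible symplectic
\cite{Yo}, so $H^1(Y,\sho_Y)=H^0(Y,\Theta_Y)=0$. Set $Q=G\boxtimes_YP_d$. Its relative $\Ext$ sheaves over $Y$ in degrees $0$
and $1$ are $\sho_Y$ and $\Theta_Y^{\oplus2}$, so $\Ext^1(Q,Q)=0$. By Proposition~\ref{pr:classical} and
Theorem~\ref{th:arinkin}, $\Ext^1(\sho_{H_d},\sho_{H_d})=0$. Also $\Ext^1(\sho_{e(B)},\sho_{e(B)})=0$, since
$H^1(\PP^g,\sho)=H^0(\PP^g,\Omega^1)=0$. Uniqueness follows from Lemma~\ref{le:obstruction} and Theorem~\ref{th:main}.
Finally, $\lambda_d=\sho(g+1-d)$ has a global square root when $g+1-d$ is even.
\end{proof}

\begin{remarks}\label{rem:final}
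(i) If $C_b$ is smooth, (Q4) and (Q5) identify the points of $\Loc$ over $b$ with local systems of rank one on $C_b$, and
Corollary~\ref{co:eigen} is a form of geometric class field theory. For a singular curve, it extends this theory to holonomic
modules supported by the curve and by its compactified Jacobian.

\smallskip\noindent
(ii) The equivalence extends to nonintegral curves whenever its classical limit does, in the following sense. Let
$\overline Y\supset Y$ and $\overline M\supset M_d$ be smooth separated open subspaces of the moduli space of simple sheaves
with proper support on $S$, in which $Y$ and $M_d$ are dense. Assume that $\overline Y\setminus Y$ has codimension at least
two and that $\lambda_d$ extends to $\overline M$. Assume also that $P_d$ extends to a twisted sheaf $\overline P$ on
$\overline M\times\overline Y$, flat over $\overline Y$, with support proper over both factors, and invertible with inverse
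$\DD\overline P[2g]$.

Proposition~\ref{pr:moduli} then applies to the universal sheaf and to $\overline P$, and gives two formal deformations of
$\overline Y$. The isomorphism $a_{d-1}$ between them is given in local charts by a series of vector fields, so it extends by
Hartogs' theorem. By Lemma~\ref{le:invertible}, the quantization of $\overline M$ is derived equivalent to a category of
twisted sheaves on the moduli space of lifts of the sheaves of $\overline Y$. We do not prove the existence of $\overline P$,
nor a Hecke property in this generality.
\end{remarks}

\end{document}
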